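\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\qp}{\mathcal{Q}}
\newcommand{\Lp}[1]{L_{#1}(\mathbb{R})}
\newcommand{\lLp}[1]{L_{#1}^{loc}(\mathbb{R})}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Han's identity and the Gibbs phenomenon]{A Short Proof of Han's Identity for Quasi-projection Operators and the Gibbs Phenomenon}
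\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a jump, a truncated wavelet or framelet expansion may overshoot its target by an amount that does not decay. B.~Han studied this Gibbs phenomenon through an identity for the first moment of $\sgn-\qp\sgn$, where $\qp$ is a quasi-projection operator. In this paper we prove the identity, under its original hypotheses, by one summation by parts. The proof shows that the moment is the mean error over $[0,1]$ of the adjoint operator on the polynomial $x-x^2$. We then give short proofs of Han's theorems that the Gibbs phenomenon occurs at all points for continuous generators. For discontinuous generators we determine the exceptional points, all of which are rational.
\end{abstract}

\maketitle

\section{Introduction}

Signals reconstructed from finitely many scales of a wavelet or framelet expansion often show ringing near their jumps. Han \cite{han19} traced this effect to a single identity for quasi-projection operators. Our purpose is to give a short proof of that identity and of the overshoot theorems drawn from it.

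The model is the Fourier series of a square wave with values $\pm1$, whose partial sums have maxima tending to $\frac{2}{\pi}\int_0^\pi\frac{\sin x}{x}dx\approx1.179$. This is the \emph{Gibbs phenomenon}; see \cite{jerbook} for its history. For orthogonal wavelets, Kelly \cite{kel96} characterized it in terms of the reproducing kernel, and Shim and Volkmer \cite{sv96} proved that it occurs under mild regularity and decay conditions. Some tight framelets are examined in \cite{ml18}, and sampling series in \cite{hamm}. General dual framelets and quasi-projection operators with compactly supported generators are treated in \cite{han19}.

We first fix notation. For matrix-valued functions put $\la f,g\ra:=\int_\R f(x)\ol{g(x)}^\tp dx$ whenever the integral exists. We write $\wh f(\xi):=\int_\R f(x)e^{-ix\xi}dx$ and $f_{j;k}:=2^{j/2}f(2^j\cdot-k)$. The symbol $(\cdot)$ denotes the function $x\mapsto x$, and functions that agree almost everywhere are identified. Throughout, $\phi,\tilde\phi\in(\Lp{2})^r$ and $\psi,\tilde\psi\in(\Lp{2})^s$ are column vectors supported in $[-N,N]$, where $N\in\N$.

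A \emph{dual framelet} is a pair $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ generating two frames of $\Lp{2}$ for which
\begin{equation}\label{df}
\la f,g\ra=\sum_{k\in\Z}\la f,\tilde\phi_{0;k}\ra\la\phi_{0;k},g\ra+\sum_{j=0}^\infty\sum_{k\in\Z}\la f,\tilde\psi_{j;k}\ra\la\psi_{j;k},g\ra,\qquad f,g\in\Lp{2},
\end{equation}
with absolute convergence. We use only \eqref{df}. Tight framelets, and in particular orthogonal wavelets, have $\tilde\phi=\phi$ and $\tilde\psi=\psi$. The \emph{truncated expansions} are
\[
\mathcal A_nf:=\sum_{k\in\Z}\la f,\tilde\phi_{0;k}\ra\phi_{0;k}+\sum_{j=0}^{n-1}\sum_{k\in\Z}\la f,\tilde\psi_{j;k}\ra\psi_{j;k},\qquad f\in\Lp{2}.
\]
Any pair $\phi,\tilde\phi$, whether or not it comes from a framelet, defines \emph{quasi-projection operators} on $\lLp{2}$ by the locally finite sums
\[
\qp_nf:=\sum_{k\in\Z}\la f,\tilde\phi_{n;k}\ra\phi_{n;k},\qquad \qp:=\qp_0,\qquad
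\tilde\qp f:=\sum_{k\in\Z}\la f,\phi(\cdot-k)\ra\tilde\phi(\cdot-k).
\]
The operator $\qp$ commutes with integer shifts. It is also \emph{local}: $[\qp f](x)$ depends only on the restriction of $f$ to $[x-2N,x+2N]$.

The following is the main theorem of \cite{han19} (Theorem~1.1 there), to which we have added the form \eqref{short}.

\begin{theorem}\label{thm:main}
Suppose that the compactly supported vector functions $\phi,\tilde\phi\in(\Lp{2})^r$ satisfy
\begin{equation}\label{cond}
\ol{\wh{\tilde\phi}(0)}^\tp\wh\phi(0)=1,\qquad \ol{\wh{\tilde\phi}(0)}^\tp\wh\phi(2\pi k)=0\quad(k\in\Z\setminus\{0\}).
\end{equation}
Then $\sgn-\qp\sgn$ has compact support and lies in $\Lp{2}$. With $q(x):=x-x^2$,
\begin{equation}\label{short}
\la(\cdot),\sgn-\qp\sgn\ra=\int_0^1[q-\tilde\qp q](x)\,dx.
\end{equation}
Explicitly, with $\kappa_j:=\int_0^1\sum_{k\in\Z}k^j\tilde\phi(x-k)\,dx$,
\begin{equation}\label{identity}
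\begin{split}
\la(\cdot),\sgn-\qp\sgn\ra=\frac16&-\ol{\wh\phi(0)}^\tp(\kappa_1-\kappa_2)-\ol{[\wh\phi]''(0)}^\tp\wh{\tilde\phi}(0)\\
&+i\ol{[\wh\phi]'(0)}^\tp\wh{\tilde\phi}(0)-2i\ol{[\wh\phi]'(0)}^\tp\kappa_1.
\end{split}
\end{equation}
\end{theorem}

The proof in \cite{han19}, the only earlier one we know, constructs an auxiliary spline that reproduces quadratics and uses it to turn the moment into a sum of discrete convolutions. These are then evaluated by a separate lemma and several double sums. We need none of these steps. Instead we take a first difference of the error itself: the difference of $\sgn$ is $2\chi_{[0,1]}$, and $2x$ is a difference of $q$. This is ordinary summation by parts, as in the Euler--Maclaurin formula. The polynomial $q$ already appears in Han's computation as the outcome of a double sum; here it is the starting point.

The paper is organized as follows. Sections~\ref{sec:qp} and~\ref{sec:framelet} treat the Gibbs phenomenon at the origin, for quasi-projection operators and for framelets respectively. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}; it is independent of Sections~\ref{sec:qp}, \ref{sec:framelet} and~\ref{sec:x0} and can be read now. Section~\ref{sec:x0} deals with a general point. No result of \cite{han19} is assumed.

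\section{Gibbs Phenomenon of Quasi-projection Operators}\label{sec:qp}

In this section we relate overshoot to the first moment of the error, and then compute that moment from \eqref{short}. Write $s_t:=\sgn(\cdot-t)$. We follow \cite[Definition~2.1]{han19}.

\begin{definition}\label{def:gibbs}
Let $\phi,\tilde\phi$ be real-valued and let $g$ be $s_{x_0}$ times a smooth compactly supported cutoff equal to $1$ near $x_0$. The sequence $\{\qp_n\}_{n\in\N}$ exhibits the Gibbs phenomenon at $x_0$ if, for some positive numbers $c_n\to0$,
\[
\limsup_{n\to\infty}\,\esssup_{(x_0,x_0+c_n)}\qp_ng>1\qquad\text{or}\qquad
\liminf_{n\to\infty}\,\essinf_{(x_0-c_n,x_0)}\qp_ng<-1.
\]
\end{definition}

By locality we may replace $g$ by $s_{x_0}$. Assume \eqref{cond}, which is equivalent to $\qp1=1$ (see Section~\ref{sec:proof}). The centered error
\begin{equation}\label{Et}
E_t:=[s_t-\qp s_t](\cdot+t)=\sgn-\sum_{k\in\Z}\la\sgn,\tilde\phi(\cdot+t-k)\ra\,\phi(\cdot+t-k)
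\end{equation}
then vanishes outside $[-2N,2N]$, and $E_{t+1}=E_t$. For real-valued $\phi,\tilde\phi$, its overshoot is
\[
\omega(t):=\esssup_{x\in\R}\big(-\sgn(x)E_t(x)\big)\in[0,\infty].
\]
A change of variables gives $[\qp_ns_{x_0}](x_0+2^{-n}x)=\sgn(x)-E_{2^nx_0}(x)$. Thus no choice of $c_n$ detects more overshoot than $c_n=2^{1-n}N$, and
\begin{equation}\label{crit}
\{\qp_n\}_{n\in\N}\text{ exhibits the Gibbs phenomenon at }x_0\iff\limsup_{n\to\infty}\omega(2^nx_0)>0.
\end{equation}
This reduction is as in \cite{kel96,han19}. The next lemma quantifies the principle that a vanishing first moment forces overshoot. The principle is the method of \cite{han19}, and we believe that for orthogonal wavelets it originates in \cite{sv96}.

\begin{lemma}\label{lem:moment}
Let $\phi,\tilde\phi$ be real-valued with $\qp1=1$. If $\la(\cdot),E_t\ra=0$, then
\[
m(t):=\int_\R|xE_t(x)|\,dx\le8N^2\omega(t).
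\]
In particular, if $\la(\cdot),E_0\ra=0$ and $\qp\sgn\ne\sgn$, then $\{\qp_n\}_{n\in\N}$ exhibits the Gibbs phenomenon at the origin.
\end{lemma}

\begin{proof}
Since $xE_t(x)$ has integral zero, $m(t)$ is twice the integral of its negative part. That part is at most $\omega(t)|x|$ and vanishes for $|x|>2N$. The last claim follows from \eqref{crit}.
\end{proof}

We now recover the moment formulas of \cite[Theorems~2.5 and~5.3]{han19}. Let $\delta(0):=1$ and $\delta(k):=0$ for $k\ne0$.

\begin{theorem}\label{thm:qp}
Suppose that \eqref{cond} holds and that, for every $k\in\Z$,
\begin{equation}\label{dual}
F_k(\xi):=\ol{\wh\phi(\xi)}^\tp\wh{\tilde\phi}(\xi+2\pi k)=\delta(k)+O(|\xi|^2),\qquad\xi\to0.
\end{equation}
Then $\la(\cdot),E_t\ra=-F_0''(0)$ for all $t\in\R$.
\end{theorem}

\begin{proof}
By \eqref{Et}, $E_t$ is the function $E_0$ of the pair $\phi(\cdot+t),\tilde\phi(\cdot+t)$. Passing to this pair multiplies the $k$th expressions in \eqref{cond} and \eqref{dual} by $e^{2\pi ikt}$, so we may take $t=0$. Put
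\[
\mu_j(x):=[\tilde\qp(\cdot-x)^j](x)=\sum_{n\in\Z}\int_\R\big(y-(x-n)\big)^j\,\ol{\phi(y)}^\tp\tilde\phi(x-n)\,dy.
\]
This function is $1$-periodic, and its $k$th Fourier coefficient is
\[
\int_\R\int_\R(y-x)^j\,\ol{\phi(y)}^\tp\tilde\phi(x)e^{-2\pi ikx}\,dy\,dx=(-i)^jF_k^{(j)}(0).
\]
So \eqref{dual} gives $\mu_0=1$ and $\mu_1=0$. Expanding $q$ about $x$, we get $\tilde\qp q=q\mu_0+q'\mu_1-\mu_2=q-\mu_2$. By \eqref{short}, $\la(\cdot),E_0\ra=\int_0^1\mu_2(x)\,dx=-F_0''(0)$.
\end{proof}

The case of accuracy order three, \cite[Corollary~2.6]{han19}, needs no computation.

\begin{cor}\label{cor:qp}
If $\tilde\phi=\phi$ and $\qp p=p$ for all polynomials $p$ of degree at most two, then $\la(\cdot),E_t\ra=0$ for all $t\in\R$.
\end{cor}

\begin{proof}
The hypothesis is unchanged when $\phi$ is replaced by $\phi(\cdot+t)$, and it gives $\tilde\qp q=\qp q=q$. Apply \eqref{short}.
\end{proof}

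\section{Gibbs Phenomenon of Truncated Framelet Expansions}\label{sec:framelet}

In this section we show that for framelets the vanishing of the moment can be read directly from \eqref{df}. Recall that $\psi$ has $\ell$ \emph{vanishing moments} if $\int_\R x^j\psi(x)\,dx=0$ for $0\le j<\ell$. The result below is contained in \cite[Proposition~3.1, Theorems~3.2 and~5.5]{han19}, where the moment is computed through \eqref{identity}. The dilation argument for item (i) is the standard one used there.

\begin{theorem}\label{thm:framelet}
Let $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ be a compactly supported dual framelet.
\begin{enumerate}
\item[(i)] $\mathcal A_n=\qp_n$ on $\Lp{2}$ for all $n\ge0$.
\item[(ii)] If $\tilde\psi$ has one vanishing moment and $\psi$ has two, then $\qp1=1$ and $\la(\cdot),E_t\ra=0$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f,g\in\Lp{2}$ with $g$ compactly supported. Applying \eqref{df} to $2^{-n/2}f(2^{-n}\cdot)$ and $2^{-n/2}g(2^{-n}\cdot)$ gives
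\begin{equation}\label{tail}
\la f-\qp_nf,g\ra=\sum_{j=n}^\infty\sum_{k\in\Z}\la f,\tilde\psi_{j;k}\ra\la\psi_{j;k},g\ra.
\end{equation}
By \eqref{df} itself, the right side is also $\la f-\mathcal A_nf,g\ra$. This proves (i).

Now let $n=0$. Both sides of \eqref{tail} involve $f$ only within distance $2N$ of the support of $g$, so \eqref{tail} holds for all $f\in\lLp{2}$. Taking $f=1$ gives $\qp1=1$. Next take $f=s_t$ and $g=(\cdot-t)\chi_I$, where $I:=[t-2N,t+2N]$. The functions $\psi_{j;k}$ and $\tilde\psi_{j;k}$ are supported in a common interval of length at most $2N$. If this interval misses $t$, then $\la s_t,\tilde\psi_{j;k}\ra=0$. If it contains $t$, then it lies in $I$ and $\la\psi_{j;k},g\ra=0$. Every term on the right of \eqref{tail} therefore vanishes, while the left side is $\la E_t,(\cdot)\ra$.
\end{proof}

By Lemma~\ref{lem:moment}, a framelet as in (ii) with real-valued $\phi,\tilde\phi$ exhibits the Gibbs phenomenon at the origin unless $\qp\sgn=\sgn$. The same holds for real-valued generators in Corollary~\ref{cor:qp}, and in Theorem~\ref{thm:qp} when $F_0''(0)=0$.

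\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $1$-periodic function $\qp1=\ol{\wh{\tilde\phi}(0)}^\tp\sum_{k}\phi(\cdot-k)$ has Fourier coefficients $\ol{\wh{\tilde\phi}(0)}^\tp\wh\phi(2\pi k)$, so \eqref{cond} says exactly that $\qp1=1$. By locality, $E:=\sgn-\qp\sgn\in\lLp{2}$ vanishes outside $[-2N,2N]$. Hence $E\in\Lp{2}$.

Let $\chi:=\chi_{[0,1]}$. Since $\sgn-\sgn(\cdot-1)=2\chi$ and $\qp$ commutes with integer shifts, we have $E-E(\cdot-1)=2(\chi-\qp\chi)$. Also $q(x)-q(x+1)=2x$. Therefore
\begin{equation}\label{parts}
\la(\cdot),E\ra=\tfrac12\la q-q(\cdot+1),E\ra=\tfrac12\la q,E-E(\cdot-1)\ra=\la q,\chi-\qp\chi\ra.
\end{equation}
By the definitions of $\qp$ and $\tilde\qp$, with only finitely many nonzero terms,
\begin{equation}\label{adjoint}
\la q,\qp\chi\ra=\sum_{k\in\Z}\la q,\phi(\cdot-k)\ra\int_0^1\tilde\phi(x-k)\,dx=\int_0^1[\tilde\qp q](x)\,dx.
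\end{equation}
This proves \eqref{short}.

To write it out, use $q(y+k)=(k-k^2)+(1-2k)y-y^2$ and $\int_\R y^j\ol{\phi(y)}\,dy=(-i)^j\ol{[\wh\phi]^{(j)}(0)}$ to get
\[
\la q,\phi(\cdot-k)\ra=(k-k^2)\ol{\wh\phi(0)}^\tp-i(1-2k)\ol{[\wh\phi]'(0)}^\tp+\ol{[\wh\phi]''(0)}^\tp.
\]
The sum in \eqref{adjoint} is thus
\[
\ol{\wh\phi(0)}^\tp(\kappa_1-\kappa_2)-i\ol{[\wh\phi]'(0)}^\tp(\kappa_0-2\kappa_1)+\ol{[\wh\phi]''(0)}^\tp\kappa_0,\qquad\text{where }\kappa_0=\wh{\tilde\phi}(0).
\]
Subtracting it from $\la q,\chi\ra=\frac16$ gives \eqref{identity}.
\end{proof}

The same argument gives every moment. If $B_{j+1}$ is the Bernoulli polynomial, so that $B_{j+1}(x+1)-B_{j+1}(x)=(j+1)x^j$, then using it in place of $q$ in \eqref{parts} and \eqref{adjoint} yields
\[
\la(\cdot)^j,\sgn-\qp\sgn\ra=\frac{2}{j+1}\int_0^1[\tilde\qp B_{j+1}-B_{j+1}](x)\,dx,\qquad j\ge0.
\]

\section{Gibbs Phenomenon at a General Point}\label{sec:x0}

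We finally pass from the origin to any $x_0\in\R$. In \cite[Section~5]{han19} this is done for continuous $\phi$, by proving that $\qp s_t$ depends continuously on $t$ in the uniform norm. With Lemma~\ref{lem:moment}, continuity in $\Lp{1}$ is enough, and that holds for every $\phi$. Item (ii) below is not in \cite{han19}; its proof uses the familiar expansiveness of the doubling map.

\begin{theorem}\label{thm:x0}
Let $\phi,\tilde\phi$ be real-valued, with $\qp1=1$ and $\la(\cdot),E_t\ra=0$ for all $t\in\R$.
\begin{enumerate}
\item[(i)] If $\phi$ is continuous, then $\{\qp_n\}_{n\in\N}$ exhibits the Gibbs phenomenon at every point.
\item[(ii)] In general, the Gibbs phenomenon is absent at $x_0$ if and only if $\qp_ns_{x_0}=s_{x_0}$ for all large $n$. Every such $x_0$ is rational.
\end{enumerate}
\end{theorem}

\begin{proof}
For $|x|\le2N$ and $t$ in a bounded interval, only finitely many terms of \eqref{Et} contribute. Translation is continuous in $\Lp{1}$, so the $1$-periodic function $m$ of Lemma~\ref{lem:moment} is continuous. Its zero set is $Z:=\{t:\qp s_t=s_t\}$. If the Gibbs phenomenon is absent at $x_0$, then \eqref{crit} and Lemma~\ref{lem:moment} give $m(2^nx_0)\to0$.

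If $\phi$ is continuous, so is $\qp s_t$. Then $Z$ is empty and $m$ has a positive minimum, which proves (i).

For (ii), the functions $s_t$ with $0<t<1$ are linearly independent on $(0,1)$, whereas the restrictions of all $\qp s_t$ to $(0,1)$ lie in one finite-dimensional space. Hence $Z$ is finite modulo $\Z$. Suppose that the Gibbs phenomenon is absent at $x_0$. Since $m(2^nx_0)\to0$, compactness lets us write $2^nx_0=z_n+\varepsilon_n$ with $z_n\in Z$ and $\varepsilon_n\to0$. The numbers $\varepsilon_{n+1}-2\varepsilon_n=2z_n-z_{n+1}$ tend to zero and lie in a finite union of translates of $\Z$, so they vanish for large $n$. As $\varepsilon_n\to0$, this forces $\varepsilon_n=0$ for large $n$. Thus $2^nx_0\in Z$, that is, $\qp_ns_{x_0}=s_{x_0}$, for large $n$. Two of the numbers $2^nx_0$ then agree modulo $\Z$, so $x_0$ is rational. The converse is immediate from \eqref{crit}.
\end{proof}

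Combining Theorem~\ref{thm:x0} with Theorem~\ref{thm:qp}, Corollary~\ref{cor:qp} and Theorem~\ref{thm:framelet}, we obtain the following. For continuous $\phi$ it gives the Gibbs assertions of \cite[Theorems~5.3 and~5.5, Corollaries~5.4 and~5.6]{han19}.

\begin{cor}\label{cor:all}
Let $\phi,\tilde\phi$ be real-valued, and assume one of the following.
\begin{enumerate}
\item[(a)] Conditions \eqref{cond} and \eqref{dual} hold, and $F_0''(0)=0$.
\item[(b)] $\tilde\phi=\phi$, and $\qp$ reproduces all polynomials of degree at most two.
\item[(c)] $(\{\tilde\phi;\tilde\psi\},\{\phi;\psi\})$ is a compactly supported dual (possibly tight) framelet in which $\tilde\psi$ has one vanishing moment and $\psi$ has two.
\end{enumerate}
Then $\{\qp_n\}_{n\in\N}$, which in case \textup{(c)} is $\{\mathcal A_n\}_{n\in\N}$, exhibits the Gibbs phenomenon at every irrational point. If $\phi$ is continuous, it does so at every point.
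\end{cor}

Exceptional points do occur. Let $\tilde\phi=\phi$ consist of an orthonormal basis of the real polynomials of degree at most two on $[0,1]$, extended by zero. Then (b) holds and $Z=\Z$, so the Gibbs phenomenon is absent exactly at the dyadic rationals. Compare the computation in \cite{zhang} for discontinuous piecewise linear projections on meshes not aligned with the jump.

\begin{thebibliography}{9}

\bibitem{hamm}
K.~Hamm, On the Gibbs--Wilbraham phenomenon for sampling and interpolatory series. arXiv:1903.06698 (2019).

\bibitem{han19}
B.~Han, Gibbs phenomenon of framelet expansions and quasi-projection approximation. \emph{J. Fourier Anal. Appl.} \textbf{25} (2019), 2923--2956. Statement numbers refer to arXiv:1808.09414.

\bibitem{jerbook}
A.~Jerri, The Gibbs phenomenon in Fourier analysis, splines and wavelet approximations. Kluwer Academic Publishers, 1998.

\bibitem{kel96}
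S.~E.~Kelly, Gibbs phenomenon for wavelets. \emph{Appl. Comput. Harmon. Anal.} \textbf{3} (1996), 72--81.

\bibitem{ml18}
M.~Mohammad and E.-B.~Lin, Gibbs phenomenon in tight framelet expansions. \emph{Commun. Nonlinear Sci. Numer. Simul.} \textbf{55} (2018), 84--92.

\bibitem{sv96}
H.-T.~Shim and H.~Volkmer, On the Gibbs phenomenon for wavelet expansions. \emph{J. Approx. Theory} \textbf{84} (1996), 74--95.

\bibitem{zhang}
S.~Zhang, Battling Gibbs phenomenon: on finite element approximations of discontinuous solutions of PDEs. arXiv:1907.03429 (2019).

\end{thebibliography}
\end{document}
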